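\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.} }{\par\medskip}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gd}{gl.dim}

\begin{document}

\title{Sharp estimates for growth and relations\\ in graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field. Graded spaces lie in non-negative degrees and have finite-dimensional components. We write $V(t)$ for the Hilbert series of a graded space, or the generating function of a graded set, and $V_{<n}(t)$ for the sum of its terms of degree less than $n$. Algebras are associative and unital. Except for the filtered algebras of Section~\ref{filt}, they are graded and connected, so that $A=k\oplus A_+$. The radius of convergence of $A(t)$ is denoted by $r(A)$.

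The sign $\preceq$ compares series coefficient by coefficient, while $\le$ compares their values at a real point $t>0$. A series with non-negative coefficients may take the value $\infty$, and we put $1/\infty=0$.

The following notation is used in the whole paper. Let $S$ be a family of homogeneous elements of $A_+$, finite in each degree. Let $I$ be the ideal it generates, and put
$$
 B=A/I,\qquad C=B*k\langle S\rangle .
$$
One always has $A(t)\preceq C(t)=B(t)/(1-B(t)S(t))$. The family $S$ is {\it strongly free}~\cite{an1}, or {\it inert}~\cite{hl}, if $A(t)=C(t)$. Otherwise we call the first degree $n$ in which these series differ the {\it defect degree} of $S$. It is also the lowest degree occurring in the formal series $A(t)^{-1}+S(t)-B(t)^{-1}$.

Extending an inequality of Govorov~\cite{gov} for free algebras, Piontkovsky \cite[Theorem~19]{p} proved that at the point $r=r(A)$
\begin{equation}\label{old}
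 B(r)S(r)\ge1,
\end{equation}
with equality exactly for strongly free $S$. (Here one needs $A(r)=\infty$, which holds if $A$ is finitely generated and infinite-dimensional.) This leaves three questions. How far from equality must a family be if it is not strongly free? What replaces~(\ref{old}) between $r(A)$ and $r(B)$, the range in which the Golod--Shafarevich theorem~\cite{gsh} is applied when $A$ is free? And is strong freeness still detected at the last point $r(B)$?

We answer the first two questions together. To every algebra $A$ we attach a function $\chi_A(t)\le 1/A(t)$, defined for all $t>0$. It equals $1/A(t)$ where $A(t)$ converges, and it equals $1-X(t)$ everywhere if $A=k\langle X\rangle$. At every point where $B(t)$ and $S(t)$ converge, $\chi_A(t)+S(t)=1/B(t)$ for strongly free $S$, while otherwise
$$
 \chi_A(t)+S(t)\ge\frac1{B(t)-\gamma_n(t)},\qquad\mbox{where}\quad
 \gamma_n(t)=\frac{t^n}{1+t+\dots+t^n}
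$$
(Theorem~\ref{main}). There is no assumption on $A$, and the constant $\gamma_n(t)$ is the best possible for every $t>0$ and $n\ge2$. In particular, for a family that is not strongly free, (\ref{old}) improves to
$$
 \bigl(B(r)-\gamma_n(r)\bigr)\,S(r)\ge1 ,
$$
and we find the cases of equality (Corollary~\ref{radius}). Another consequence is a Golod--Shafarevich theorem for free products of arbitrary algebras (Corollary~\ref{gsprod}).

Section~\ref{end} treats the third question. Let $A$ be a free product of a free algebra and of algebras whose Hilbert series converge at the first positive zero $\tau$ of $A(t)^{-1}+S(t)$. Then $r(B)\le\tau$, with equality if and only if $S$ is strongly free, and the gap is bounded explicitly in terms of $n$ (Theorem~\ref{rigid}). The same holds if $\gd A\le2$, but it fails for an algebra of global dimension three. The method also shows that the global dimension of an algebra can be read off from its truncated Euler characteristics at the radius of convergence (Theorem~\ref{higher}).

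In Section~\ref{filt} the relations are no longer homogeneous. We extend~(\ref{old}), with its equality case and a gap, to complete filtered algebras. We also show that a presentation of a pro-$p$ group with $\tau<1$ is strongly free exactly when the growth rate of the graded group algebra attains the Golod--Shafarevich bound (Theorem~\ref{complete}).

The function $1-\chi_A$ is modelled on the cost of a group~\cite{gab}. The denominator of $\gamma_n$, and the extremal role of the word $x^n$, are familiar from the work of Guibas and Odlyzko~\cite{go}. The behaviour of a Hilbert series at its radius of convergence was studied by Anick~\cite{an2}. We have not been able to consult that paper, and we claim no priority for the bare equivalence in Theorem~\ref{rigid} when $A$ is free. For quadratic relations that case can also be derived from the known inequality $b_{i+j+l}+b_ib_jb_l\ge b_{i+j}b_l+b_ib_{j+l}$ for $b_i=\dim B_i$; see~\cite{pp}. A loop space counterpart of Govorov's theorem, with a gap, is given in \cite[Theorem~1.4]{lll}.

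\section{Hilbert series beyond the radius of convergence}

For a graded right $A$-module $M$, let $g_M(t)$ and $\rho_M(t)$ be the Hilbert series of $\Tor_0^A(M,k)$ and $\Tor_1^A(M,k)$. They count the generators and the relations of a minimal presentation of $M$.

\begin{definition}
For $t>0$, put
$$
 \chi_A(t)=\sup_M\frac{g_M(t)-\rho_M(t)}{M(t)},
$$
where $M$ runs over the nonzero graded right $A$-modules with $M(t)<\infty$.
\end{definition}

Here $g_M(t)$ is finite, and the value $-\infty$ is allowed.

\begin{prop}\label{chi}
(i) $\chi_A(t)\le1/A(t)$, with equality if $A(t)<\infty$.

(ii) $\chi_{k\langle X\rangle}(t)=1-X(t)$.

(iii) $\chi_{A'*A''}(t)\le\chi_{A'}(t)+\chi_{A''}(t)-1$.
\end{prop}

\begin{proof}
(i) The presentation of $M$ gives $(g_M-\rho_M)A\preceq M$ for the Hilbert series. If $A(t)<\infty$, this proves the inequality, and $M=A$ gives equality.

Let $A(t)=\infty$, and suppose that $M(t)<\infty$ and $g_M(t)>\rho_M(t)$. Let $d_i$ be the value at $t$ of the term of degree $i$ in $g_M-\rho_M$. The tails $\sum_{i\ge j}d_i$ tend to zero, and the first one is positive. Take the last $j$ at which the tail is maximal. There is then $\delta>0$ such that $d_j+\dots+d_l\ge\delta$ for all $l\ge j$.

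The quotient of $M$ by its generators of degree less than $j$ is presented by the generators and relations of degree at least $j$. Apply the coefficientwise inequality to this presentation, and sum the terms of degree at most $q$. We get
$$
 M(t)\ge\sum_{l=0}^{q-j}(\dim A_l)\,t^l\,(d_j+\dots+d_{q-l})\ge\delta A_{<q-j+1}(t).
$$
The right side tends to infinity with $q$, a contradiction.

(ii), (iii) The exact sequence
$$
 0\to\Tor_1^A(M,k)\to M\otimes_AA_+\to M\to\Tor_0^A(M,k)\to0
$$
shows that $1-\chi_A(t)=\inf_M\,(M\otimes_AA_+)(t)/M(t)$. If $A=k\langle X\rangle$, then $M\otimes_AA_+=M\otimes kX$. If $A=A'*A''$, the left module $A_+$ is the direct sum of $A\otimes_{A'}A'_+$ and $A\otimes_{A''}A''_+$. Hence $M\otimes_AA_+$ is the direct sum of $M\otimes_{A'}A'_+$ and $M\otimes_{A''}A''_+$.
\end{proof}

The next fact is known~\cite{an2}; we include its short proof.

\begin{lemma}\label{div}
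If $A$ is finitely generated and infinite-dimensional, then $0<r(A)\le1$ and $A(r(A))=\infty$.
\end{lemma}

\begin{proof}
The bounds on $r=r(A)$ are clear. Let the generators have degree at most $d$, and put $\alpha_m=A_{<m+d}-A_{<m}$ for $m\ge1$. Then $A\preceq A_{<m}+\alpha_mA$, so $A\preceq A_{<m}/(1-\alpha_m)$. If $\alpha_m(r)<1$, the last series converges beyond $r$. Thus $\alpha_m(r)\ge1$ for all $m$, and $A(r)=\infty$.
\end{proof}

\section{The sharp estimate for the relations}\label{sharp}

Lift a homogeneous basis of $B$ to a set $V$ of homogeneous elements of $A$, with $1\in V$. A {\it word} is a formal sequence
$$
 v_0s_1v_1\dots s_lv_l\qquad(l\ge0,\ v_i\in V,\ s_i\in S).
$$
Its degree is the sum of the degrees of its entries, and its value is their product in $A$. The generating function of the words is $C(t)$.

The words with $l$ entries from $S$ span $I^l$ modulo $I^{l+1}$. So the words span $A$, and those with $l\ge1$ span $I$. If $S$ is strongly free, the words form a basis of $A$. Otherwise they are linearly independent below the defect degree $n$, and dependent in degree $n$.

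The {\it stems} of the word above are the empty sequence and the sequences $v_0s_1\dots v_{i-1}s_i$ for $1\le i\le l$. Given a word $w$, define three sets:
\begin{equation}\label{sets}
 N=\{\mbox{stems of }w\},\qquad U=NV,\qquad P=US\setminus N,
\end{equation}
where the products are concatenations. A word belongs to $U$ if and only if all its stems belong to $N$. For any other word, the first stem outside $N$ belongs to $P$. Thus the words outside $U$ are exactly those that begin with an element of $P$. The stems of $w$ have distinct degrees, so
\begin{equation}\label{stems}
 N(t)\preceq1+t+\dots+t^{\deg w}.
\end{equation}

\begin{theorem}\label{main}
Let $A$ be any connected algebra, and let $B(t)$ and $S(t)$ converge at a point $t>0$.

(i) If $S$ is strongly free, then $\chi_A(t)+S(t)=1/B(t)$.

(ii) If $S$ has defect degree $n$, then
\begin{equation}\label{new}
 \chi_A(t)+S(t)\ge\frac1{B(t)-\gamma_n(t)} .
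\end{equation}

(iii) Let $A=k\langle S\rangle/(x^n)$, where $S$ is finite, $x\in S$ has degree one, and $n\ge2$. Then equality holds in~(\ref{new}) for all $t>0$.
\end{theorem}

\begin{proof}
(i) The right ideal $I$ is generated by $VS$. Taking $M=B$, we get $\chi_A(t)\ge1/B(t)-S(t)$.

Since the words form a basis, $I$ is a free left $A$-module with basis $SV$. For every right module $M$ we therefore have an exact sequence
$$
 0\to\Tor_1^A(M,B)\to M\otimes kS\otimes kV\to M\to M\otimes_AB\to0 .
$$
On the other hand, tensor a minimal presentation of $M$ with $B$. The cokernel of the resulting map is $M\otimes_AB$, and its kernel maps onto $\Tor_1^A(M,B)$. In terms of Hilbert series,
$$
 (g_M-\rho_M)B\preceq M\otimes_AB-\Tor_1^A(M,B)=M(1-BS).
$$
Hence $\chi_A(t)\le1/B(t)-S(t)$.

(ii) Choose a nontrivial linear combination $\kappa$ of words of degree $n$ whose value is zero. Choose a word $w$ occurring in $\kappa$, and form the sets~(\ref{sets}). The right ideal $L=PA$ is spanned by the values of the words outside $U$. So $U$ spans the nonzero cyclic module $M=A/L$. Choose a subset $U_0\subset U$ that is a basis of $M$.

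All words of degree less than $n$ are independent in $A$, so $U_0$ contains every word of $U$ of such a degree. As $w\in U$, the relation $\kappa$ makes the words of $U$ of degree $n$ dependent in $M$. Therefore
$$
 M(t)\le N(t)B(t)-t^n .
$$

We claim that $L$ is generated by $P_0=U_0S\setminus N$. We use induction on the degree. Let $us\in P$ with $u\in U\setminus U_0$, so that $\deg u\ge n$. Write $u=\sum c_iu_i+\ell$, where $c_i\in k$, and $u_i\in U_0$ and $\ell\in L$ have the same degree as $u$. By induction, $\ell\in P_0A$. Each $u_is$ has degree greater than $n$, so it is not in $N$ and lies in $P_0$. Thus $us\in P_0A$, as claimed.

Every non-empty stem of $w$ has the form $us$ with $u\in U$ and $\deg u<n$. So it lies in $U_0S$, and $P_0(t)=M(t)S(t)-N(t)+1$. Since $g_M=1$ and $\rho_M\preceq P_0$, we obtain from~(\ref{stems})
\begin{equation}\label{chain}
 \chi_A(t)+S(t)\ge\frac{N(t)}{M(t)}\ge\frac1{B(t)-t^n/N(t)}\ge\frac1{B(t)-\gamma_n(t)} .
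\end{equation}

(iii) Here $B=k$ and the defect degree is $n$. The algebra $A$ is the free product of $k[x]/(x^n)$ and $k\langle S\setminus\{x\}\rangle$. Proposition~\ref{chi} gives
$$
 \chi_A(t)+S(t)\le\frac1{1+t+\dots+t^{n-1}}+t=\frac1{1-\gamma_n(t)},
$$
which is the reverse of~(\ref{new}).
\end{proof}

\begin{corollary}\label{radius}
Let $A$ be finitely generated and infinite-dimensional, let $r=r(A)$, and let $S$ have defect degree $n$. Then
\begin{equation}\label{atr}
 \bigl(B(r)-\gamma_n(r)\bigr)S(r)\ge1 .
\end{equation}
If $S$ generates $I$ minimally, then equality holds if and only if $A=k\langle S\rangle/(x^n)$ for a nonzero element $x\in kS$ of degree one.
\end{corollary}

\begin{proof}
We may assume that $B(r)$ and $S(r)$ are finite. Lemma~\ref{div} and Proposition~\ref{chi} give $\chi_A(r)\le0$, so (\ref{atr}) follows from~(\ref{new}). For $A=k\langle S\rangle/(x^n)$ we have $A(t)^{-1}=(1-\gamma_n(t))^{-1}-S(t)$. This vanishes at $r$, which gives equality.

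Conversely, assume equality. Then all the inequalities in~(\ref{chain}) are equalities at $t=r$, whichever word $w$ of $\kappa$ is chosen. The last one forces $w$ to have stems of all degrees $0,\dots,n$. So $\kappa$ is a non-commutative form of degree $n$ in the degree one members of $S$.

Suppose that $1\ne v\in V$. Then $wv$ is the only word of $U$ in the relation $\kappa v$, so $wv=0$ in $M$. This makes the middle inequality in~(\ref{chain}) strict. Hence $B=k$. It follows that $S$ is a finite minimal generating set of $A$, and $n\ge2$. Note that the function
$$
 \psi(t)=(1-\gamma_n(t))S(t)=\Bigl(1-\frac1{1+t+\dots+t^n}\Bigr)\frac{S(t)}t
$$
is strictly increasing, and $\psi(r)=1$.

Let $E\subset kS$ be the smallest subspace with $\kappa\in E^{\otimes n}$, and suppose that $\dim E\ge2$. Extend scalars to the algebraic closure; this does not change Hilbert series. There is now a nonzero functional $\xi$ on $E$ with $\xi^{\otimes n}(\kappa)=0$. So $E$ has a basis $x_1,x_2,\dots$ in which $\kappa$ has no term $x_1^n$. Order monomials by degree, then by the number of letters $x_1$, then lexicographically. The leading monomial $w'$ of $\kappa$ contains $x_1$ and some other letter.

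The series $A(t)$ is bounded coefficientwise by the series $A'(t)$ of monomials that avoid $w'$. By the formula of~\cite{go},
$$
 A'(t)^{-1}=1-S(t)+t^n/c(t),
$$
where $c(t)$ is $1$ plus the sum of $t^i$ over the periods $0<i<n$ of $w'$. As $1$ is not a period, $c(t)<1+t+\dots+t^{n-1}$. By Lemma~\ref{div}, the displayed expression vanishes at the radius $r'\le r$ of $A'(t)$. Thus $\psi(r')>1$, a contradiction.

So $\dim E=1$, and $A$ is a quotient of an algebra $k\langle S\rangle/(x^n)$. Both have radius $r$, the unique solution of $\psi(t)=1$. The latter algebra is a free product of two non-trivial finitely generated algebras, because $A$ is infinite-dimensional. By \cite[Theorem~15]{p}, every proper graded quotient of such a free product has a strictly larger radius. Hence $A=k\langle S\rangle/(x^n)$.
\end{proof}

\begin{remark}
For infinitely generated algebras the term $\chi_A(r)$ in~(\ref{new}) cannot be omitted. Let $A_+^2=0$ and $\dim A_j=\lfloor2^j/j^2\rfloor$ for $j\ge1$. Then $r=1/2$ and $A(r)<3$, so (\ref{old}) fails when $S$ is one element of degree two.
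\end{remark}

Theorem~\ref{main} and Proposition~\ref{chi} also give the following.

\begin{corollary}\label{gsprod}
Let $A=k\langle X\rangle*A_1*\dots*A_m$, where $m\ge0$ and the $A_i$ are arbitrary connected algebras. Put
\begin{equation}\label{f}
 f(t)=1-X(t)-\sum_{i=1}^m\Bigl(1-\frac1{A_i(t)}\Bigr)+S(t).
\end{equation}
If $B(t)$ and $S(t)$ converge at $t>0$, then $B(t)f(t)\ge1$. If $S$ has defect degree $n$, then moreover $(B(t)-\gamma_n(t))f(t)\ge1$.
\end{corollary}

For $m=0$ the first inequality is the numerical Golod--Shafarevich inequality. For $X=\emptyset$, $m=1$ and $t=r(A)$ it is~(\ref{old}).

\section{Radii of convergence and homology}\label{end}

The gap in Theorem~\ref{main} tends to zero as $B(t)\to\infty$. We now look for a gap that persists at $r(B)$.

We recall a standard construction (see~\cite{bd}). A presentation $B=k\langle Y\mid R\rangle$, not necessarily minimal, gives an exact sequence of bimodules
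\begin{equation}\label{standard}
 B\otimes kR\otimes B\to B\otimes kY\otimes B\to B\otimes B\to B\to0 .
\end{equation}
A generator $y$ goes to $y\otimes1-1\otimes y$. The image of a relation is obtained by replacing each monomial $y_1\dots y_l$ with $\sum_iy_1\dots y_{i-1}\otimes y_i\otimes y_{i+1}\dots y_l$. For a minimal presentation, this is the beginning of the minimal free bimodule resolution, whose terms are $B\otimes\Tor_i^B(k,k)\otimes B$.

More generally, fix $j\ge1$, and let $Q$ be a complex of graded free bimodules $Q_i=B\otimes H_i\otimes B$. Assume that $H_j$ lies in positive degrees and that $Q_j\to\dots\to Q_0\to B\to0$ is exact. For a right module $M$ and a left module $M'$, denote by $D(M,M')$ the $j$-th homology of $M\otimes_BQ\otimes_BM'$.

\begin{lemma}\label{density}
Let $\varphi$ be a linear functional on $k\otimes_BQ_j=H_j\otimes B$ that is supported in degree $n$ and is nonzero on some cycle. Let $J\subset B$ be a graded left ideal such that the map
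$$
 \Phi:Q_j\to B/J,\qquad b\otimes y\mapsto\varphi(y)b+J\quad(y\in H_j\otimes B)
$$
vanishes on the image of $Q_{j+1}$. Then, for every graded right $B$-module $M$,
$$
 t^n\,(M/MJ)(t)\preceq D(M,k)(t)\,B_{<n}(t).
$$
\end{lemma}

\begin{proof}
The exact sequence $0\to\ker\partial_j\to Q_j\to\dots\to Q_0\to B\to0$ splits as a sequence of left modules. So every cycle of $k\otimes_BQ_j$ lifts to a cycle of $Q_j$. Choose a cycle $z\in Q_j$ of degree $n$ whose image $\bar z$ satisfies $\varphi(\bar z)=1$. In a term $b\otimes y$ of $z$ with $\deg b>0$ we have $\deg y<n$. Hence $\Phi(z)=1+J$.

Let $M'=B/B_{\ge n}$. The space $H_j\otimes B_{\ge n}$ lies in degrees greater than $n$, so the left module map $\Phi$ factors through $Q_j\otimes_BM'$. Tensoring with $M$ gives a map
$$
 M\otimes_BQ_j\otimes_BM'\to M/MJ
$$
that lowers degrees by $n$ and kills boundaries. For $u\in M$, it takes the cycle $u\otimes z\otimes1$ to the class of $u$. Thus $t^n(M/MJ)(t)\preceq D(M,M')(t)$.

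Finally, $M'$ has a finite filtration whose factors are shifts of $k$, and $M\otimes_BQ$ consists of free right modules. The long exact homology sequences give $D(M,M')(t)\preceq D(M,k)(t)M'(t)$.
\end{proof}

\begin{theorem}\label{rigid}
Let $A=k\langle X\rangle*A_1*\dots*A_m$, where $m\ge0$. Define $f$ by~(\ref{f}), and put $a(t)=\max\{1,A_1(t),\dots,A_m(t)\}$.

(i) Let $S$ have defect degree $n$. If $X$, $S$, $B$ and all the $A_i$ have convergent series at $t>0$, then
$$
 f(t)-\frac1{B(t)}\ge\frac{t^n}{a(t)^2\,B_{<n}(t)} .
$$

(ii) Let the series of $X$, $S$ and all the $A_i$ converge at $\tau$, and let $\tau$ be the least positive zero of $f$. Then $r(B)\le\tau$, and $r(B)=\tau$ if and only if $S$ is strongly free.
\end{theorem}

As a formal series, $f=A^{-1}+S$. So $B_{<n}=(1/f)_{<n}$, and the bound in (i) depends only on $f$, $a$ and $n$.

\medskip
\begin{proof}
(i) Put $H_l^i=\Tor_l^{A_i}(k,k)$. Present $B$ by the generators $X$ and the minimal generators of the $A_i$. As relations take the minimal relations of the $A_i$ and lifts of the members of $S$. Extend~(\ref{standard}) by the third terms of the minimal bimodule resolutions of the $A_i$. This gives a complex $Q$ with $H_0=k$ and
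$$
 H_1=kX\oplus\bigoplus_iH_1^i,\qquad H_2=kS\oplus\bigoplus_iH_2^i,\qquad H_3=\bigoplus_iH_3^i .
$$
On $H_l^i$ its differential is induced by a map into $A_i\otimes H_{l-1}^i\otimes A_i$. We take $j=2$ and estimate $D=D(B,k)$ from both sides.

{\it Upper bound.} Let $E_i$ be the cokernel of $B\otimes H_3^i\to B\otimes H_2^i$. The complex $Q\otimes_Bk$ yields an exact sequence
\begin{equation}\label{Dseq}
 0\to D\to(B\otimes kS)\oplus\bigoplus_iE_i\to B\otimes H_1\to B\to k\to0 .
\end{equation}
The complex $E_i\to B\otimes H_1^i\to B$ has homology $T_l^i=\Tor_l^{A_i}(B,k)$ for $l=2,1,0$. In particular $\bigoplus_iT_2^i\subset D$, so the series $h=D-\sum_iT_2^i$ has non-negative coefficients. Taking Euler characteristics of this complex and of~(\ref{Dseq}), we find
$$
 h=B(1-X+S)-1+\sum_i(T_0^i-T_1^i-B).
$$
Let $\Omega_i$ be the second syzygy in the minimal resolution of the right $A_i$-module $B$:
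$$
 0\to\Omega_i\to T_1^i\otimes A_i\to T_0^i\otimes A_i\to B\to0 .
$$
Then $T_0^i-T_1^i=(B-\Omega_i)/A_i$, and therefore
\begin{equation}\label{euler}
 Bf-1=h+\sum_i\Omega_i/A_i .
\end{equation}
The space $T_0^i$ is a quotient of $B$, and $T_1^i$ embeds in $B\otimes_{A_i}(A_i)_+$. So their series converge at $t$, as do $\Omega_i$ and $h$, and (\ref{euler}) also holds numerically. Since $T_2^i$ is the space of minimal generators of $\Omega_i$, we have $T_2^i\preceq\Omega_i$. Hence
\begin{equation}\label{upper}
 D(t)\le h(t)+\sum_i\Omega_i(t)\le a(t)\bigl(B(t)f(t)-1\bigr).
\end{equation}

{\it Lower bound.} The series $T_2^i$ and $\Omega_i/A_i$ have the same lowest term. By~(\ref{euler}), $D(B,k)$ begins in the same degree as $Bf-1$, namely $n$. By left-right symmetry, so does $D(k,B)$. Thus $H_2\otimes B$ contains a cycle $\bar z$ of degree $n$ that is not a boundary.

The space of boundaries in $H_2\otimes B$ is a direct sum of subspaces of the summands $H_2^i\otimes B$. So there is a functional $\varphi$, supported in degree $n$ and on a single summand $kS\otimes B$ or $H_2^i\otimes B$, that kills the boundaries but not $\bar z$.

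If the summand is $kS\otimes B$, Lemma~\ref{density} applies with $J=0$. If it is $H_2^i\otimes B$, the lemma applies with $J=B(A_i)_+$. Indeed, for $\eta\in H_3^i$ we have
$$
 \partial(b\otimes\eta\otimes b')=\sum bc\otimes\eta'\otimes c'b',\qquad c,c'\in A_i,\ \eta'\in H_2^i .
$$
The terms with $\deg c>0$ vanish under $\Phi$ by the choice of $J$. The remaining terms contribute $b$ times the value of $\varphi$ on a boundary, which is zero. The other summands of $Q_3$ map into summands on which $\Phi$ vanishes.

In the second case $B/J=T_0^i$, so in both cases $(B/J)(t)\ge B(t)/a(t)$. The lemma with $M=B$ now gives $t^nB(t)/a(t)\le D(t)B_{<n}(t)$. Together with~(\ref{upper}), this proves (i).

(ii) Suppose that $S$ is not strongly free and $r(B)\ge\tau$. Letting $t$ increase to $\tau$ in (i), we get $f(\tau)>0$, a contradiction. So $r(B)<\tau$.

If $S$ is strongly free, then $B=1/f$ as formal series. The function $1/f$ is analytic near every point of $[0,\tau)$ and tends to infinity at $\tau$. By Pringsheim's theorem, a series with non-negative coefficients is singular at its radius of convergence. Hence $r(B)=\tau$.
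\end{proof}

\begin{remark}
The factor $k\langle X\rangle$ may be replaced by a minimally presented algebra $k\langle X\mid R\rangle$ of global dimension two, provided that $R(t)$ also converges. It suffices to add $R$ to $S$, which changes neither $B$ nor $A^{-1}+S$.

For arbitrary $A$, however, the statement is false. The algebra
$$
 A=k\langle x,y,z\mid yx,\ xz\rangle
$$
has global dimension three, and $A(t)^{-1}=1-3t+2t^2-t^3$. For $S=\{z\}$ we get $B(t)^{-1}=(1-t)^2$ and $A(t)^{-1}+S(t)=(1-t)(1-t+t^2)$. So $r(B)=\tau=1$, although $S$ is not strongly free.
\end{remark}

\begin{corollary}\label{quad}
Let $B$ have $s$ generators of degree one and $q$ quadratic relations, where $0<4q\le s^2$. Let $\lambda\ge\mu$ be the roots of $z^2-sz+q$, and let $\beta=1/r(B)$. If the relations are strongly free, then $\beta=\lambda$. If they have defect degree $n$, then $\beta>\lambda$ and
$$
 (\beta-\lambda)(\beta-\mu)\ge\frac{2\beta^{2-n}}{n(n+1)} .
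$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{rigid} with $m=0$ and $f=(1-\lambda t)(1-\mu t)$, and let $t$ increase to $1/\beta$ in (i). For $i<n$ we have $\dim B_i\le(i+1)\lambda^i$, so $B_{<n}(1/\beta)\le n(n+1)/2$.
\end{proof}

\begin{remark}
The power of $\beta$ cannot be improved. For $n\ge3$, take generators $y,z,u_1,\dots,u_{n-2}$ and relations
$$
 u_1z=0,\qquad u_{i+1}z=yu_i\quad(1\le i<n-2),\qquad yu_{n-2}=0 .
$$
The leading monomials of a Gr\"obner basis are $u_iz$ and $y^{n-1-i}u_i$. The only higher chains in the sense of~\cite{an3} are $y^{n-1-i}u_iz$. Hence $B(t)^{-1}=f(t)-t^n$, and $(\beta-\lambda)(\beta-\mu)=\beta^{2-n}$. We do not know whether the factor $n(n+1)/2$ can be replaced by a constant.
\end{remark}

Lemma~\ref{density} applies in every homological degree.

\begin{theorem}\label{higher}
Let $B$ be finitely generated and infinite-dimensional, let $r=r(B)$, and let $H_i=\Tor_i^B(k,k)$. Fix $j\ge1$, suppose that $H_i(r)<\infty$ for $i\le j$, and put $f_j=\sum_{i=0}^j(-1)^iH_i(t)$. Then $f_j(r)=0$ if and only if $\gd B\le j$. If $H_{j+1}$ is nonzero and begins in degree $n$, then
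$$
 (-1)^jf_j(r)\ge r^n/B_{<n}(r).
$$
\end{theorem}

\begin{proof}
Let $Q$ be the minimal bimodule resolution of $B$ with the terms after $Q_j$ deleted. Then $D(B,k)$ and $D(k,B)$ are the syzygy modules of $k$ minimally generated by $H_{j+1}$. Both have Hilbert series $(-1)^j(Bf_j-1)$.

If $\gd B\le j$, this series is zero, and $f_j(r)=0$ by Lemma~\ref{div}. Otherwise Lemma~\ref{density} applies with $J=0$ and $M=B$. For $t<r$ it gives
$$
 (-1)^j\bigl(f_j(t)-1/B(t)\bigr)\ge t^n/B_{<n}(t).
$$
Let $t$ increase to $r$, and use Lemma~\ref{div} again.
\end{proof}

\section{What if the relations are not homogeneous?}\label{filt}

Let $\Lambda=\Lambda^0\supset\Lambda^1\supset\cdots$ be a complete filtered algebra such that $A=\gr\Lambda$ is connected. Let $\Sigma$ be a family of nonzero elements of $\Lambda^1$. Let $S$ be the family of their initial forms, assumed finite in each degree, and let $B=A/I$ as before. Denote by $\Gamma$ the quotient of $\Lambda$ by the closed ideal generated by $\Sigma$, with the induced filtration. The algebra $G=\gr\Gamma$ is a quotient of $B$, in general a proper one. So lower bounds for $G(t)$ do not follow from those for $B(t)$.

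\begin{theorem}\label{complete}
(i) If $S$ is strongly free, then $G=B$. If $S$ has defect degree $n$, and $G(t)$ and $S(t)$ converge at a point $0<t<1$, then
$$
 \frac1{A(t)}+S(t)\ge\frac1{G(t)-(1-t)\gamma_n(t)} .
$$
In particular, let $A$ be finitely generated, let $r=r(A)<1$, and let $S\ne\emptyset$. Then $G(r)S(r)\ge1$, with equality if and only if $S$ is strongly free.

(ii) Let $\Lambda=k\langle\!\langle X\rangle\!\rangle$, where $X$ is a finite set of variables of positive degrees. Suppose that $f=1-X+S$ has a least positive zero $\tau<1$, at which $S$ converges. Then $r(G)\le\tau$, with equality if and only if $S$ is strongly free.
\end{theorem}

\begin{proof}
(i) Lift a homogeneous basis of $G$ to a set $V$ of elements $v\in\Lambda^{\deg v}$, with $1\in V$. Form words from $V$ and $\Sigma$. As in Section~\ref{sharp}, they span each quotient $\Lambda/\Lambda^{l+1}$, in which the words of degree greater than $l$ vanish. So their generating function $W=G/(1-GS)$ satisfies
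\begin{equation}\label{cumul}
 A(t)/(1-t)\preceq W(t)/(1-t).
\end{equation}
If $S$ is strongly free, then $W\preceq C=A$. Now (\ref{cumul}) forces $W=C$, and so $G=B$.

Let $S$ have defect degree $n$. We claim that, for some $j\le n$, a nontrivial combination $\kappa$ of words of degree $j$ has its value in $\Lambda^{j+1}$. Otherwise the classes of the words in $A$ are independent in degrees at most $n$, and by~(\ref{cumul}) they form a basis there. Then $V$ spans $B$ in these degrees. So $G\equiv B$ and $A\equiv W\equiv C$ modulo $t^{n+1}$, contrary to the definition of $n$.

Choose a word $w$ occurring in $\kappa$, and form the sets~(\ref{sets}) with $\Sigma$ in place of $S$. Modulo each $\Lambda^{l+1}$ we have $\Lambda=kU+P\Lambda$. Obtain $U'$ from $U$ by replacing $w$ with $\kappa$. Obtain $P'$ from $P$ by replacing each $w\sigma$, $\sigma\in\Sigma$, with $\kappa\sigma$. In both sets we assign degree $j+1$ to $\kappa$. Then
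$$
 U'(t)=N(t)G(t)-(1-t)t^j,\qquad P'(t)=U'(t)S(t)-N(t)+1 .
$$

Let $u\ne w$ be a word occurring in $\kappa$. If $u\in U$, then $u\in U'$ and $u\Sigma\subset P'$. If $u\notin U$, then $u$ begins with an element of $P$ of degree at most $j$, which is still in $P'$. It follows that $w\in kU'+P'\Lambda$ and $w\Sigma\subset P'\Lambda$. So $\Lambda=kU'+P'\Lambda$ modulo each $\Lambda^{l+1}$. Counting dimensions, and then iterating, we get
$$
 \frac{A}{1-t}\preceq\frac{U'+P'A}{1-t},\qquad\frac{A}{1-t}\preceq\frac{U'}{(1-P')(1-t)} .
$$
Hence $1/A(t)\ge(1-P'(t))/U'(t)$ at the given point if $P'(t)<1$. The same inequality is trivial if $P'(t)\ge1$. Thus $1/A(t)+S(t)\ge N(t)/U'(t)$. The stated bound follows, since $t^j/N(t)\ge\gamma_j(t)\ge\gamma_n(t)$.

For the last assertion, $A(r)=\infty$ by Lemma~\ref{div}. If $S$ is not strongly free, the bound gives $G(r)S(r)>1$. If $S$ is strongly free, then $A=G/(1-GS)$, and so $G(r)S(r)=1$.

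(ii) If $S$ is strongly free, then $G=B$ and Theorem~\ref{rigid} applies. Let $S$ have defect degree $n$. Take for $Q$ the complex~(\ref{standard}) of the presentation $B=k\langle X\mid S\rangle$, with $Q_3=0$ and $j=2$. The series of $D(k,B)$ is $Bf-1$, which begins in degree $n$. Lemma~\ref{density}, with $J=0$ and $M=G$, gives
\begin{equation}\label{lowG}
 t^nG(t)\preceq D(G,k)(t)\,B_{<n}(t).
\end{equation}

Write each $\sigma\in\Sigma$ as $\sum_{x\in X}\sigma_xx$. For $l\ge0$ we have the exact sequence that underlies Vinberg's inequality \cite{vin,ad}:
$$
 \bigoplus_{\sigma\in\Sigma}\Gamma/\Gamma^{l+1-\deg\sigma}\to\bigoplus_{x\in X}\Gamma/\Gamma^{l+1-\deg x}\to\Gamma/\Gamma^{l+1}\to k\to0 .
$$
Here $\Gamma^i=\Gamma$ for $i\le0$. The first map is right multiplication by the matrix $(\sigma_x)$, and the second is right multiplication by the variables. Exactness follows from $\Lambda^1=\bigoplus_x\Lambda x$.

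The dimension of the kernel of the first map is the coefficient of $t^l$ in $(Gf-1)/(1-t)$. On the subspace $\bigoplus_\sigma G_{l-\deg\sigma}$, this map is the degree $l$ part of the differential $G\otimes kS\to G\otimes kX$, whose kernel is $D(G,k)$. Hence $D(G,k)\preceq(Gf-1)/(1-t)$. Combining this with~(\ref{lowG}), for $0<t<\min\{\tau,r(G)\}$ we obtain
$$
 f(t)-\frac1{G(t)}\ge\frac{(1-t)\,t^n}{B_{<n}(t)} .
$$
If $r(G)\ge\tau$, letting $t$ increase to $\tau$ gives $f(\tau)>0$, a contradiction.
\end{proof}

\begin{remark}
The condition $\tau<1$ is needed. Take $\deg x=1$, $\deg y=3$ and $\Sigma=\{x^2-y\}$. Then $f=(1-t)(1+t^2)$, $\Gamma=k[[x]]$ and $r(G)=1=\tau$, but $S=\{x^2\}$ is not strongly free.
\end{remark}

Finally, consider a pro-$p$ group given by finitely many generators and relators $w_1,\dots,w_q$. By the Magnus isomorphism, its completed group algebra over $\mathbb F_p$ is an algebra $\Gamma$ as in (ii), with $\Sigma=\{w_i-1\}$. The presentation is called strongly free if $S$ is, and groups with such a presentation are called {\it mild}; see \cite{lab} and, for the filtration used here, \cite{gar}. Suppose that the Golod--Shafarevich polynomial of the presentation has a least positive zero $\tau<1$. By Theorem~\ref{complete}, the presentation is strongly free if and only if the exponential growth rate of the graded group algebra equals $1/\tau$.

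\begin{thebibliography}{99}

\bibitem{an1} D.~J.~Anick, {\it Non-commutative graded algebras and their Hilbert series}, J.~Algebra 78 (1982), 120--140.

\bibitem{an2} D.~J.~Anick, {\it The smallest singularity of a Hilbert series}, Math. Scand. 51 (1982), 35--44.

\bibitem{an3} D.~J.~Anick, {\it On the homology of associative algebras}, Trans. Amer. Math. Soc. 296 (1986), 641--659.

\bibitem{ad} D.~Anick, W.~Dicks, {\it A mnemonic for the graded-case Golod--Shafarevich inequality}, arXiv:1508.03231.

\bibitem{bd} G.~M.~Bergman, W.~Dicks, {\it Universal derivations and universal ring constructions}, Pacific J. Math. 79 (1978), 293--337.

\bibitem{gab} D.~Gaboriau, {\it Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. 139 (2000), 41--98.

\bibitem{gar} J.~G\"artner, {\it Higher Massey products in the cohomology of mild pro-$p$-groups}, arXiv:1212.2118.

\bibitem{gsh} E.~S.~Golod, I.~R.~Shafarevich, {\it On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

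\bibitem{gov} V.~E.~Govorov, {\it Graded algebras}, Math. Notes 12 (1972), 552--556.

\bibitem{go} L.~J.~Guibas, A.~M.~Odlyzko, {\it String overlaps, pattern matching, and nontransitive games}, J.~Combin. Theory Ser.~A 30 (1981), 183--208.

\bibitem{hl} S.~Halperin, J.-M.~Lemaire, {\it Suites inertes dans les alg\`ebres de Lie gradu\'ees}, Math. Scand. 61 (1987), 39--67.

\bibitem{lab} J.~Labute, {\it Mild pro-$p$-groups and Galois groups of $p$-extensions of $\mathbb Q$}, J.~Reine Angew. Math. 596 (2006), 155--182.

\bibitem{lll} J.~Liu, K.~Liu, X.~Liu, {\it Computability and non-realizability of radii of convergence of loop space Poincar\'e series}, arXiv:2612.31226.

\bibitem{p} D.~I.~Piontkovsky, {\it Growth and relations in graded rings}, arXiv:math/9903030 (theorem numbers refer to this version). See also {\it Hilbert series and relations in algebras}, Izv. Math. 64 (2000), 1297--1311.

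\bibitem{pp} A.~Polishchuk, L.~Positselski, {\it Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem{vin} E.~B.~Vinberg, {\it On the theorem concerning the infinite-dimensionality of an associative algebra}, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965), 209--214.

\end{thebibliography}

\end{document}
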